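# Competition among Pairwise Lottery Contests: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the two-stage model of Deng, Gan, Li, Li and Qi, in which designers set up biased two-player lotteries and contestants divide limited effort among them. Its main theorem says that a contestant equilibrium always exists, and that all contestant equilibria are described by one unique vector of multipliers. We give a short, self-contained proof. Existence and uniqueness both follow from the antisymmetry of a single function, with no fixed-point theorem, implicit function theorem or Jacobian. We also obtain a convex program for approximate equilibria and short proofs of the existence results for designers.

## 1 Introduction

Contest theory studies agents who spend resources to win prizes. In elections, sports leagues and price wars, an agent often faces several rivals at once, and effort used against one rival is unavailable against the others.

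Deng et al. (2024) model such situations by pairwise lottery contests. Each designer chooses participants, prizes and biases in order to attract effort. Each contestant then divides her effort in order to maximize her expected prize. Their analysis rests on the following result, which they state in four parts as Theorems 1–4.

**Main Theorem.** *For every collection of pairwise lottery contests, there is exactly one equilibrium multiplier vector (EMV). It is characterized by an explicit complementarity condition, and it explicitly determines the nonempty set of all contestant equilibria.*

The obstacle is that a winning probability jumps when both participants exert zero effort. Deng et al. therefore work with multipliers. For existence, they define a truncated update map implicitly, prove it continuous, apply Brouwer's theorem, and show that the truncation is inactive at the fixed point. For uniqueness, they compute the Jacobian of a demand function and integrate it along segments.

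In this paper, we prove existence and uniqueness in the space of efforts. Every contest is a constant-sum game between two players, so the whole second stage behaves like one symmetric two-player zero-sum game. The jump does little harm there, because it preserves concavity.

### 1.1 Our Contributions

- We prove the Main Theorem in full, as Theorems 1–4 below, keeping the original numbering. Existence and uniqueness come from one identity, $\Psi(y,x)=-\Psi(x,y)$. The characterization comes from the fact that the map from efforts to marginal utilities, suitably scaled, is its own inverse. This replaces three separate case analyses. The proof uses only compactness, concavity and first derivatives.
- The same identity reduces the computation of an approximate contestant equilibrium to convex minimization.
- We reprove the existence results for designers. In particular, the six-claim descent argument for balancing biases is replaced by a look at one extremal contestant.

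We do not revisit the three counterexamples of Deng et al. (their Theorems 6, 7 and 10). Proofs are collected in the appendix, where A.1–A.6 prove the Main Theorem.

### 1.2 Related Works

The closest work is Deng et al. (2024). The model, the EMV and the statements we reprove are theirs. Our tools are classical, and our contribution is to show that they suffice for this discontinuous game. We discuss three related areas.

**Contests on Networks.** Franke and Öztürk (2015) study bilateral contests on a graph, and Diaz-Garcia, Bullo and Marden (2024) consider a version with budgets. Xu, Zenou and Zhou (2022) show that the pure equilibria of general conflict networks form a nonempty convex set, and characterize them by variational inequalities. The usual ways around the discontinuity are Reny's (1999) theorem, which rests on a fixed-point theorem, and a limit of equilibria of truncated games, as in Dziubiński, Goyal and Zhou (2025). We need neither, although our use of positive deviations is akin to Reny's payoff security.

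**Zero-Sum Network Games.** The function $\Psi$ is that of Nikaidô and Isoda (1955). Networks of finite zero-sum games are known to inherit the minimax theory (Daskalakis and Papadimitriou 2009; Cai et al. 2016), and Ewerhart and Valkanova (2020) relate them to conflicts. Our approach, including the minimization of total regret, follows this idea. Convex-concave structure in continuous games is used by Flåm and Ruszczyński (2008) and by Even-Dar, Mansour and Nadav (2009). The reduction to finitely many strategies is standard in minimax theory (Fan 1953). Our proof for skew-symmetric matrices uses the potential of Brown and von Neumann (1950).

**Congestion Games.** Deng et al. view the choice of participants as a weighted congestion game and adapt a lexicographic argument of Ackermann, Röglin and Vöcking (2009). We keep their reduction and use the quadratic potential of Fotakis, Kontogiannis and Spirakis (2005).

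## 2 Model and Preliminaries

There are $n\ge2$ contestants with total efforts $T_i>0$, and $m$ designers with budgets $B_j>0$. A contest $C$ consists of a pair $S_C$ of contestants, a prize $R_C>0$, and biases $\alpha_{C,i}>0$ for $i\in S_C$. Whenever $C$ and $i\in S_C$ are given, **$k$ denotes the opponent of $i$ in $C$**.

In the first stage, each designer $j$ chooses a finite collection $\mathcal C_j$ of contests with total prize at most $B_j$. She holds exactly one contest in the *indivisible prize model* (IPM), and any number in the *divisible prize model* (DPM). Let $\mathcal C$ be the collection of all contests, and let $\mathcal A(i)$ be those that invite $i$.

In the second stage, contestant $i$ chooses efforts $x_{i,C}\ge0$ for $C\in\mathcal A(i)$, with sum at most $T_i$. The feasible profiles form a compact convex set $X$. A profile is *positive* if all its coordinates are positive. Contestant $i$ wins $C$ with probability
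$$p_{i,C}(x)=f(\alpha_{C,i}x_{i,C};\alpha_{C,k}x_{k,C}),\qquad\text{where } f(s;t)=\frac{s}{s+t},\quad f(0;0)=\frac12 .$$
Her utility is $u_i(x)=\sum_{C\in\mathcal A(i)}R_Cp_{i,C}(x)$. A designer's utility is the total effort exerted in her contests.

We use three properties of $f$.

- **(F1)** $f(s;t)+f(t;s)=1$.
- **(F2)** $f(\cdot\,;t)$ is concave on $[0,\infty)$ for every $t\ge0$, and strictly concave for $t>0$. For $t=0$ it equals $1/2$ at the endpoint and $1$ elsewhere, so it is indeed concave.
- **(F3)** $f$ is continuous away from $(0,0)$.

**Definition 1.** A profile $x\in X$ is a *contestant equilibrium* if each $x_i$ maximizes $u_i(\cdot,x_{-i})$. The designers' strategies form a *designer equilibrium* if they admit a contestant equilibrium $x$ such that no designer obtains more than at $x$ in any contestant equilibrium following a deviation of hers.

## 3 Contestant Equilibrium

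This section fixes $\mathcal C$. Subsection 3.1 describes equilibria by multipliers, Subsection 3.2 establishes existence and uniqueness, and Subsection 3.3 treats computation. Like Deng et al., we discard contestants who are invited to no contest.

### 3.1 Equilibrium Multiplier Vector

Call a contest *idle* if both its efforts are zero. In a contest that is not idle, the marginal utility of contestant $i$ is
$$g_{i,C}(x)=R_C\frac{\partial p_{i,C}(x)}{\partial x_{i,C}}=\frac{R_C\,\alpha_{C,i}\alpha_{C,k}\,x_{k,C}}{(\alpha_{C,i}x_{i,C}+\alpha_{C,k}x_{k,C})^2}.$$
For $x\in X$ and $\lambda\in\mathbb R^n_{\ge0}$, consider two conditions.

- **(M)** No contest is idle, and $g_{i,C}(x)\le\lambda_i$ for all $i$ and $C\in\mathcal A(i)$, with equality if $x_{i,C}>0$.
- **(S)** Every contestant with $\lambda_i>0$ spends all of $T_i$.

**Definition 2.** A vector $\lambda\in\mathbb R^n_{\ge0}$ is an *equilibrium multiplier vector* if (M) holds for some contestant equilibrium $x$. We then say that $x$ *corresponds to* $\lambda$.

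The usual first-order conditions survive the discontinuity.

**Lemma 1.** *Every contestant equilibrium corresponds to some $\lambda$. A profile $x\in X$ is a contestant equilibrium corresponding to $\lambda$ if and only if (M) and (S) hold.*

Write $Q_C(x)=p_{i,C}(x)p_{k,C}(x)\le\frac14$, and note that $x_{i,C}\,g_{i,C}(x)=R_CQ_C(x)$. By (M) and (S), an equilibrium $x$ corresponding to $\lambda$ satisfies
$$\lambda_ix_{i,C}=R_CQ_C(x),\qquad \lambda_iT_i=\sum_{C\in\mathcal A(i)}R_CQ_C(x).\tag{1}$$

Next, we solve (M) for the efforts. Call $\lambda$ *valid* if $\lambda_i+\lambda_k>0$ in every contest. For valid $\lambda$, define
$$\hat x_{i,C}(\lambda)=\frac{R_C\,\alpha_{C,i}\alpha_{C,k}\,\lambda_k}{(\alpha_{C,k}\lambda_i+\alpha_{C,i}\lambda_k)^2},\qquad \hat T_i(\lambda)=\sum_{C\in\mathcal A(i)}\hat x_{i,C}(\lambda).$$

**Lemma 2.** *Condition (M) is equivalent to the following.*

- **(D)** *The vector $\lambda$ is valid, and $x_{i,C}\ge\hat x_{i,C}(\lambda)$ for all $i$ and $C\in\mathcal A(i)$, with equality if $\lambda_i>0$.*

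The two lemmas give both characterizations.

**Theorem 1.** *A vector $\lambda\in\mathbb R^n_{\ge0}$ is an EMV if and only if it is valid and $\hat T_i(\lambda)\le T_i$ for every $i$, with equality if $\lambda_i>0$.*

**Theorem 2.** *The contestant equilibria corresponding to an EMV $\lambda$ are exactly the elements of*
$$\mathcal X(\lambda)=\{x\in X:\ x\ge\hat x(\lambda)\text{ coordinatewise}\}.$$

### 3.2 Existence and Uniqueness

For $x,y\in X$, add up what the contestants gain when each one alone switches from $x_i$ to $y_i$:
$$\Psi(y,x)=\sum_i\big[u_i(y_i,x_{-i})-u_i(x)\big].$$
Since $y$ may differ from $x$ for just one contestant, $x$ is a contestant equilibrium if and only if $\Psi(y,x)\le0$ for all $y\in X$.

**Lemma 3.** *We have $\Psi(y,x)=-\Psi(x,y)$. Moreover, $\Psi(y,x)$ is concave in $y$, convex in $x$, and continuous wherever $y$ or $x$ is positive.*

Finitely many deviations therefore define a skew-symmetric matrix game, and a suitable average of them withstands all of them. Compactness then gives existence.

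**Theorem 3.** *For every $\mathcal C$, a contestant equilibrium and an EMV exist.*

Antisymmetry also makes the strategies of one equilibrium best responses to any other equilibrium. This fixes the winning probabilities, which fix the multipliers by (1).

**Theorem 4.** *For every $\mathcal C$, the EMV $\lambda$ is unique. Hence $\mathcal X(\lambda)$ is the set of all contestant equilibria.*

### 3.3 Computation of Contestant Equilibrium

A profile $x\in X$ is an *$\epsilon$-approximate contestant equilibrium* if $u_i(x)\ge(1-\epsilon)u_i(y_i,x_{-i})$ for all $i$ and all feasible $y_i$. Let
$$\bar R=\sum_CR_C,\qquad v=\min_{C,\ i\in S_C}R_C\,f(\alpha_{C,i}T_i;\alpha_{C,k}T_k).$$

**Theorem 5.** *For $\epsilon\in(0,1)$, an $\epsilon$-approximate contestant equilibrium can be computed with a number of arithmetic operations, comparisons and square roots that is polynomial in $|\mathcal C|$, $\log(1/\epsilon)$ and $\log(\bar R/v)$.*

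For rational data, $\log(\bar R/v)$ is at most linear in the input length. Theorem 5 of Deng et al. states a bound polynomial in $1/\epsilon$, $n$, $m$ and $|\mathcal C|$, although the step size in its proof also depends on the numerical data. We do not claim a bound independent of those data.

## 4 Indivisible Prize Model

Deng et al. show that the IPM may have no designer equilibrium. They therefore let designers choose prizes and participants first, and biases afterwards. We treat the two substages in reverse order.

**Definition 3.** A *second-substage equilibrium* is defined like a designer equilibrium, except that only biases may be changed. It is a *weak designer equilibrium* if every change of prize or participants by one designer can be followed by a second-substage equilibrium in which she does not gain.

As in the proof of Deng et al., all designers, including the deviator, choose their biases anew after such a change.

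### 4.1 Equilibrium in the Second Substage

Biases are *balancing* if all equilibrium winning probabilities equal $1/2$. Such biases can be written down directly. Let $W_i=\sum_{C\in\mathcal A(i)}R_C$.

**Lemma 4.** *For any prizes and participants, in either model, the biases $\alpha_{C,i}=W_i/T_i$ are balancing. Under them, the unique contestant equilibrium is $x_{i,C}=T_iR_C/W_i$.*

**Theorem 6** (Theorem 8 of Deng et al.). *In the IPM, any profile with balancing biases is a second-substage equilibrium.*

### 4.2 Equilibrium in the First Substage

By Lemma 4, designers who use balancing biases share each contestant's effort in proportion to their prizes. Minimizing a quadratic potential then selects the participants.

**Theorem 7** (Theorem 9 of Deng et al.). *Every instance of the IPM has a weak designer equilibrium.*

## 5 Divisible Prize Model

When prizes can be divided, a condition on total efforts makes the substages unnecessary. Let $\bar T=\sum_iT_i$ and $\bar B=\sum_jB_j$.

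**Theorem 8** (Theorems 11 and 12 of Deng et al.). *In the DPM, a profile with balancing biases is a designer equilibrium if*
$$\sum_{C\in\mathcal C_j\cap\mathcal A(i)}R_C=\frac{2B_jT_i}{\bar T}\quad\text{for all }i,j.\tag{2}$$
*Such a profile exists whenever $\max_iT_i\le\bar T/2$.*

Here we keep the Cauchy–Schwarz argument and the matching construction of Deng et al., and shorten the former by means of (1).

## 6 Conclusion and Future Work

The equilibrium theory of pairwise lottery contests follows from two symmetries. One exchanges efforts and multipliers within a contest, and the other exchanges a profile and a deviation from it.

The proof that a contestant equilibrium exists uses only (F1)–(F3), so it also covers Tullock contests with exponent in $(0,1]$. Antisymmetry, however, relies on each contest having two participants. It would be interesting to find an equally short argument for larger contests.

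# Appendix

## A Missing Proofs in Section 3

### A.1 Proof of Lemma 1

Let $x$ be a contestant equilibrium, and suppose that $C$ is idle. A participant $i$ can scale her efforts by $1-t$ and put $tT_i$ into $C$. She gains $R_C/2$ there. By (F2) and $f\ge0$, she loses at most $t\,u_i(x)$ elsewhere. This is profitable for small $t>0$, so no contest is idle.

Now $\lambda_i=\max_{C\in\mathcal A(i)}g_{i,C}(x)$ satisfies (M), since otherwise $i$ would gain by moving a little effort to a contest with larger marginal utility.

Next, let $\lambda$ be any vector to which $x$ corresponds. If $i$ has unspent effort, then all $g_{i,C}(x)$ vanish, so her opponents exert zero effort against her. As no contest is idle, her own efforts are positive, and (M) gives $\lambda_i=0$. This proves (S).

Conversely, assume (M) and (S). For any feasible $y_i$, concavity, (M) and (S) give in turn
$$u_i(y_i,x_{-i})-u_i(x)\le\sum_{C\in\mathcal A(i)}g_{i,C}(x)(y_{i,C}-x_{i,C})\le\lambda_i\sum_{C\in\mathcal A(i)}(y_{i,C}-x_{i,C})\le0.\qquad∎$$

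### A.2 Proof of Lemma 2

Fix a contest $C$ with $S_C=\{i,k\}$, and put
$$a=(\alpha_{C,i}x_{i,C},\ \alpha_{C,k}x_{k,C}),\qquad b=\Big(\frac{\lambda_i}{\alpha_{C,i}},\ \frac{\lambda_k}{\alpha_{C,k}}\Big),\qquad h(s,t)=\frac{R_C}{(s+t)^2}\,(t,s).$$
The coordinates of $h(s,t)$ sum to $R_C/(s+t)$, so $h(h(s,t))=(s,t)$.

For this contest, (M) says that $a\ne0$ and $b\ge h(a)$, with equality in the coordinates where $a$ is positive. Condition (D) says the same with $a$ and $b$ exchanged. By symmetry, it suffices to show that the first statement implies the second.

If both coordinates of $a$ are positive, then $b=h(a)\neq0$, and so $a=h(b)$. Otherwise, say $a=(s,0)$ with $s>0$. Then $b=(0,t)$ with $t\ge R_C/s$. Hence $h(b)=(R_C/t,0)\le a$, with equality in the second coordinate. ∎

### A.3 Proof of Theorems 1 and 2

By Lemmas 1 and 2, $x\in X$ is an equilibrium corresponding to $\lambda$ if and only if (D) and (S) hold. In that case $x\in\mathcal X(\lambda)$, and summing (D) over $\mathcal A(i)$ gives the conditions of Theorem 1.

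Conversely, let $\lambda$ satisfy those conditions. Then $\mathcal X(\lambda)$ is nonempty, as it contains $\hat x(\lambda)$. For any $x\in\mathcal X(\lambda)$ and any $i$ with $\lambda_i>0$,
$$T_i=\hat T_i(\lambda)\le\sum_{C\in\mathcal A(i)}x_{i,C}\le T_i .$$
Equality holds throughout, which gives (D) and (S). ∎

### A.4 Proof of Lemma 3

By (F1), a contest with $S_C=\{i,k\}$ contributes to $\Psi(y,x)$ the amount
$$R_C\big[f(\alpha_{C,i}y_{i,C};\alpha_{C,k}x_{k,C})-f(\alpha_{C,i}x_{i,C};\alpha_{C,k}y_{k,C})\big].$$
This changes sign when $x$ and $y$ are exchanged. By (F3), it is continuous wherever $x$ or $y$ is positive. Concavity in $y$ follows from the definition of $\Psi$ and (F2). Convexity in $x$ then follows from antisymmetry. ∎

### A.5 Proof of Theorem 3

First, every skew-symmetric matrix $A$ has a probability vector $w$ with $Aw\le0$. Indeed, let $w$ minimize $\|(Aw)^+\|_2^2$ over probability vectors, and let $z=(Aw)^+$ be the coordinatewise positive part. Suppose $z\ne0$. Since $z^\top Az=0$, the derivative of the objective from $w$ towards $z/\|z\|_1$ is
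$$2z^\top A\big(z/\|z\|_1-w\big)=-2z^\top Aw=-2\|z\|_2^2<0,$$
which contradicts minimality.

For positive $y\in X$, the set $K_y=\{x\in X:\Psi(y,x)\le0\}$ is closed by Lemma 3. Given finitely many positive profiles $y^1,\dots,y^N$, choose $w$ as above for the skew-symmetric matrix $A_{st}=\Psi(y^s,y^t)$. By convexity,
$$\Psi\Big(y^s,\sum_tw_ty^t\Big)\le(Aw)_s\le0\quad\text{for every }s.$$
Thus any finitely many of the sets $K_y$ intersect. Since $X$ is compact, some $x$ lies in all of them.

Finally, let $y\in X$ be arbitrary, and fix a positive $y^\circ\in X$. For $t\in(0,1)$, the profile $(1-t)y+ty^\circ$ is positive, so concavity gives
$$(1-t)\Psi(y,x)+t\,\Psi(y^\circ,x)\le\Psi\big((1-t)y+ty^\circ,x\big)\le0 .$$
Letting $t\to0$ yields $\Psi(y,x)\le0$. Hence $x$ is a contestant equilibrium, and Lemma 1 supplies an EMV. ∎

### A.6 Proof of Theorem 4

Let $x$ and $x'$ be contestant equilibria. Then $\Psi(x',x)=-\Psi(x,x')\ge0$, while each summand $u_i(x_i',x_{-i})-u_i(x)$ is at most zero. So $x_i'$, like $x_i$, is a best response to $x_{-i}$. It follows that
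$$x_{k,C}>0\ \Longrightarrow\ x'_{i,C}=x_{i,C},$$
because otherwise $(x_i+x_i')/2$ would be strictly better by (F2).

No contest is idle at $x$ or at $x'$. In any contest $C$, name the participants so that $x_{k,C}>0$. Then $x'_{i,C}=x_{i,C}$. If this common value is zero, $i$ wins with probability zero in both equilibria. If it is positive, the same implication gives $x'_{k,C}=x_{k,C}$.

In both cases $Q_C(x)=Q_C(x')$. By (1), the EMV is unique. Lemma 1 and Theorem 2 now identify the set of all equilibria as $\mathcal X(\lambda)$. ∎

This completes the proof of the Main Theorem.

### A.7 Proof of Theorem 5

We use the ellipsoid method in the following form (Bubeck 2015, Section 2.2). Suppose a convex body $K\subset\mathbb R^d$ lies in a given ball of radius $\rho$ and contains a ball of radius $r$. Let $G:K\to[-M,M]$ be continuous and convex, and let $0<\delta\le M$. Then $O(d^2\log(2M\rho/(r\delta)))$ iterations find a point of $K$ whose value is within $\delta$ of the minimum. Each iteration uses a separation query for $K$, at most one value and subgradient of $G$, and $O(d^2)$ further operations.

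Use the $d=2|\mathcal C|$ coordinates $x_{i,C}/T_i$, and let $x^\circ$ have all coordinates equal to $1/d$. Put
$$\theta=\frac{\epsilon v}{2\bar R}\le\frac12,\qquad K=(1-\theta)X+\theta x^\circ .$$
This explicit polytope consists of positive profiles. It lies between the balls of radii $1/(2d)$ and $\sqrt d$ around $x^\circ$.

By Lemma 3, the total regret $G(x)=\max_{y\in X}\Psi(y,x)$ is continuous and convex on $K$. Its values lie in $[0,\bar R]$. For an equilibrium $x^*$, convexity of $\Psi(y,\cdot)$ gives $G((1-\theta)x^*+\theta x^\circ)\le\theta\bar R$.

To evaluate $G(x)$, put $c_{i,C}=\alpha_{C,k}x_{k,C}/\alpha_{C,i}$. By the first-order conditions, the best response of $i$ is
$$y_{i,C}=\big(\tau_i\sqrt{R_Cc_{i,C}}-c_{i,C}\big)^+,$$
where $\tau_i$ makes these efforts sum to $T_i$. This piecewise linear equation is solved by sorting its breakpoints. Then $G(x)=\Psi(y,x)$, and the gradient of $\Psi(y,\cdot)$ at $x$ is a subgradient of $G$.

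With $\delta=\theta\bar R$, we find $x\in K$ with $G(x)\le\epsilon v$ in $O(d^2\log(d/\theta))$ iterations. Each contestant's regret is then at most $\epsilon v$. Her best response earns at least $v$, since she can put all her effort into one contest. So $x$ is an $\epsilon$-approximate contestant equilibrium. ∎

## B Missing Proofs in Section 4

### B.1 Proof of Lemma 4

At the stated profile, both biased efforts in $C$ equal $R_C$, so both winning probabilities are $1/2$. All effort is spent, and $g_{i,C}(x)=R_C/(4x_{i,C})=W_i/(4T_i)$. By Lemma 1, $x$ is an equilibrium with $\lambda_i=W_i/(4T_i)>0$. It is the only one by Theorem 4 and (D). ∎

### B.2 Proof of Theorem 6

Let $x$ be an equilibrium under balancing biases, with EMV $\lambda$. By (1), $\lambda_ix_{i,C}=R_C/4$. Hence $\lambda$ and $x$ are positive and all effort is spent. Since the two biased efforts in each contest are equal, $\alpha_{C,i}/\alpha_{C,k}=\lambda_i/\lambda_k$.

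Change the biases of one contest $C_0$. Let $x'$ be any resulting equilibrium, with EMV $\lambda'$, and put $r_i=\lambda_i'/\lambda_i$. By (1),
$$r_i\,\frac{x'_{i,C}}{x_{i,C}}=4Q_C(x')\le1\qquad\text{and}\qquad r_i\le1,\tag{3}$$
where $Q_C(x')$ refers to the new biases.

Choose $i$ with the smallest $r_i$. If $r_i=1$, then (3) gives $x'\le x$, and we are done. So let $r_i<1$. Every opponent $k$ of $i$ has $r_k\ge r_i$, and $r_k>0$ because $\lambda'$ is valid. In each unchanged contest $C\in\mathcal A(i)$, condition (D) gives
$$x'_{i,C}\ge\hat x_{i,C}(\lambda')=\frac{4r_k}{(r_i+r_k)^2}\,x_{i,C}>x_{i,C},$$
since $r_i+r_k\le2r_k$ and $r_i+r_k<2$.

As $x_i$ already exhausts $T_i$, contestant $i$ must take part in $C_0$, and $x'_{i,C_0}\le x_{i,C_0}$. For her opponent $k$ in $C_0$, (3) yields
$$\frac{x'_{k,C_0}}{x_{k,C_0}}=\frac{r_i}{r_k}\cdot\frac{x'_{i,C_0}}{x_{i,C_0}}\le1 .$$
Neither effort in $C_0$ has increased. ∎

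### B.3 Proof of Theorem 7

After any choice of prizes and participants, use the biases of Lemma 4. By Theorem 6, they form a second-substage equilibrium. Let $W_i^{-j}$ be the total prize offered to $i$ by designers other than $j$. With prize $R$ and pair $S_j$, designer $j$ receives
$$\sum_{i\in S_j}\frac{T_iR}{R+W_i^{-j}}.$$
This is nondecreasing in $R$, so $R=B_j$ is optimal. Her utility is then $B_j\sum_{i\in S_j}1/\ell_i$, where $\ell_i=(B_j+W_i^{-j})/T_i$.

Give every designer her full prize, and choose the pairs to minimize
$$\Phi=\sum_i\frac1{T_i}\Big(W_i^2+\sum_{j:\,i\in S_j}B_j^2\Big).$$
As a function of $S_j$ alone, $\Phi$ equals a constant plus $2B_j\sum_{i\in S_j}\ell_i$. So $S_j$ consists of two contestants with the smallest $\ell_i$, and it also maximizes $\sum_{i\in S_j}1/\ell_i$. ∎

## C Missing Proofs in Section 5

### C.1 Proof of Theorem 8

By (1) and (2), $\lambda_i=\bar B/(2\bar T)$ and $x_{i,C}=R_C\bar T/(2\bar B)$. The two efforts in each contest are equal, so its two balancing biases are equal. Summing (2) over $i$ shows that designer $j$ spends $B_j$. She therefore receives $B_j\bar T/\bar B$. If $m=1$, this is all the available effort.

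Otherwise, let $j$ deviate, and put $B'=\bar B-B_j>0$. By (2), every contestant is still invited to some contest. Let $\lambda'$ be the new EMV. Summing (1) gives $\sum_i\lambda_i'T_i\le\bar B/2$.

In the following sums, $C$ ranges over the other designers' contests, and $\gamma_C=\sum_{i\in S_C}\lambda_i'>0$. By (2),
$$\sum_CR_C\gamma_C=\frac{2B'}{\bar T}\sum_i\lambda_i'T_i\le\frac{B'\bar B}{\bar T}.$$
By (D), each such contest attracts effort at least $R_C/\gamma_C$ in every new equilibrium. The Cauchy–Schwarz inequality gives
$$\sum_C\frac{R_C}{\gamma_C}\ge\frac{(B')^2}{\sum_CR_C\gamma_C}\ge\frac{B'\bar T}{\bar B}.$$
At most $B_j\bar T/\bar B$ remains for designer $j$, so she does not gain.

For existence, divide a circle of circumference $\bar T$ into half-open arcs of lengths $T_i\le\bar T/2$. The ends of any diameter lie in different arcs. Let $\pi_{\{i,k\}}$ be the probability that a uniformly random diameter joins arcs $i$ and $k$. Then $\sum_{k\ne i}\pi_{\{i,k\}}=2T_i/\bar T$.

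For each pair with $\pi_{\{i,k\}}>0$, let designer $j$ hold a contest between $i$ and $k$ with prize $B_j\pi_{\{i,k\}}$. These prizes sum to $B_j$ and satisfy (2), and Lemma 4 supplies balancing biases. ∎
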